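\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vt}{\overline{\vartheta}}
\DeclareMathOperator{\dist}{dist}

\title{A logarithmic threshold\\ for the Erd\H{o}s--Hajnal girth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Hajnal (1969) conjectured that every graph of sufficiently large chromatic number has a subgraph of girth at least $g$ and chromatic number at least $k$. This was recently refuted. We determine, up to lower-order factors, the point at which the conjecture becomes true. Every $n$-vertex graph of chromatic number at least $(10k)^{2g}\log n$ has such a subgraph. On the other hand, there are $n$-vertex graphs of chromatic number $\Omega(\log n/(\log\log n)^3)$ all of whose $C_4$-free subgraphs are $40$-colorable.

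For the first statement we prove that the conjecture holds, with polynomial bounds, for the Hall ratio. The graphs in the second statement have large fractional chromatic number, and so they disprove the fractional version of the conjecture, due to Mohar and Wu. Finally, when only short \emph{odd} cycles are excluded, we replace Steiner's tower-type bounds for the fractional chromatic number, the Hall ratio and the strict vector chromatic number by polynomials. For triangle-free subgraphs, all three exponents are optimal.
\end{abstract}

\section{Introduction}

By a classical theorem of Erd\H{o}s~\cite{Erdos59}, a graph can have large chromatic number without containing any short cycle. Erd\H{o}s and Hajnal~\cite{Erdos69} proposed that such graphs are unavoidable.

\begin{conj}\label{con:EH}
For all $g,k\in\mathbb N$, every graph of sufficiently large chromatic number has a subgraph of girth at least $g$ and chromatic number at least $k$.
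\end{conj}

R\"odl~\cite{Rodl} proved the case $g=4$. Steiner~\cite{Steiner} recently proved the variant in which only short odd cycles are excluded, and Li~\cite{Li} verified the conjecture for graphs whose number of edges is polynomial in their chromatic number. In general, however, Conjecture~\ref{con:EH} has turned out to be false: there are graphs of arbitrarily large chromatic number whose $C_4$-free subgraphs are all $6$-colorable. We refer to Nguyen and Walczak~\cite{NW} for an account of this development.

This leaves the question of how far from the truth the conjecture is. Let $\chi_{g,k}(n)$ be the largest chromatic number of an $n$-vertex graph that has no subgraph of girth at least $g$ and chromatic number at least $k$. Conjecture~\ref{con:EH} asserts that $\chi_{g,k}(n)$ is bounded as $n\to\infty$. Our main result is that it equals $(\log n)^{1-o(1)}$.

\begin{thm}\label{thm:main}
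There is an absolute constant $c>0$ such that for all $g\ge5$, all $k\ge41$ and all sufficiently large $n$,
\[
\frac{c\log n}{(\log\log n)^3}\le \chi_{g,k}(n)<(10k)^{2g}\log n .
\]
The upper bound holds for all $g\ge4$ and $k,n\ge2$.
\end{thm}

Both bounds come from stronger results about relaxations of the chromatic number. Steiner's theorem covers three of these: the Hall ratio $\rho$, the fractional chromatic number $\chi_f$ and the strict vector chromatic number $\vt$. We decide the analogue of Conjecture~\ref{con:EH} for each of them. For the Hall ratio it is true.

\begin{thm}\label{thm:hall}
Let $g\ge4$ and $k\ge2$ be integers. Every graph $G$ with $\rho(G)\ge(10k)^{2g-2}$ has a subgraph $H$ of girth at least $g$ with $\rho(H)\ge k$.
\end{thm}

The analogue for the fractional chromatic number was conjectured by Mohar and Wu, who proved the case $g=4$.

\begin{conj}[cf.~Conjecture~4 in~\cite{MW22}]\label{con:MW}
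For all $g,k\in\mathbb N$, every graph of sufficiently large fractional chromatic number has a subgraph of girth at least $g$ and fractional chromatic number at least $k$.
\end{conj}

Theorem~\ref{thm:hall} confirms this for vertex-transitive graphs, since these satisfy $\chi_f=\rho$. Our next result disproves it in general, together with its analogue for $\vt$.

\begin{thm}\label{thm:construction}
There is an absolute constant $c>0$ with the following property. For every $s\ge2$ and all sufficiently large $n$ there is an $n$-vertex graph $G$ with
\[
\chi_f(G)\ge\frac{c\log n}{(\log\log n)^3}\qquad\text{and}\qquad \vt(G)\ge\frac{c\sqrt{\log n}}{\log\log n}
\]
such that every $K_{s,s}$-free subgraph of $G$ has chromatic number at most $10(s+2)$.
\end{thm}

We are not aware of an earlier counterexample to Conjecture~\ref{con:EH} with unbounded fractional chromatic number, or with chromatic number as large as a power of $\log n$.

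Theorem~\ref{thm:construction} shows that for $\chi_f$ and $\vt$ one can only hope to exclude non-bipartite graphs. For a parameter $f$ and an odd $g\ge5$, let $h_g^f(k)$ be the least integer $\ell$ such that every graph $G$ with $f(G)\ge\ell$ has a subgraph $H$ of odd-girth at least $g$ with $f(H)\ge k$. For each $f\in\{\chi,\chi_f,\rho,\vt\}$, Steiner~\cite{Steiner} bounded $h_g^f(k)$ by a $\frac{g-3}2$-fold iterated exponential of $k^{3+o(1)}$. He asked whether $h_g^\chi$ is polynomially bounded. We show that the other three functions are.

\begin{thm}\label{thm:odd}
Let $g\ge5$ be a fixed odd integer.
\begin{enumerate}
\item[(i)] For $f\in\{\chi_f,\rho\}$ we have $h_g^f(k)=O(k^{g-3}\log^{g-2}k)$ and $h_5^f(k)=O(k^2\log^2k)$.
\item[(ii)] For $f=\vt$ we have $h_g^f(k)=\Theta(k^{g-2})$.
\end{enumerate}
\end{thm}

For $f\in\{\chi_f,\rho\}$, complete host graphs give $h_5^f(k)=\Omega(k^2\log k)$ by~\cite{AKS}, and $h_g^f(k)\ge k^{(g-1)/2-o(1)}$ by~\cite{Denley}. So the bound for triangle-free subgraphs in (i) is tight up to a factor of $\log k$, and the exponents in Theorems~\ref{thm:hall} and~\ref{thm:odd} must grow linearly in $g$. We do not settle Steiner's question for $\chi$ itself. There our polynomial bound carries the factor $\log n$ from Theorem~\ref{thm:main}.

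\paragraph*{Organization.} Section~\ref{sec:hall} contains the proof of Theorem~\ref{thm:hall} and the deduction of Theorem~\ref{thm:main} from Theorems~\ref{thm:hall} and~\ref{thm:construction}. We prove Theorem~\ref{thm:construction} in Section~\ref{sec:construction} and Theorem~\ref{thm:odd} in Section~\ref{sec:odd}. Section~\ref{sec:conc} lists open problems.

\paragraph*{Notation and Terminology.} Graphs are finite and simple, and subgraphs need not be induced. Logarithms are natural unless a base is given, and $[n]=\{1,\dots,n\}$. The \emph{odd-girth} of a graph is the least length of an odd cycle in it, or $\infty$ if there is none. The \emph{Hall ratio} $\rho(G)$ is the maximum of $|V(H)|/\alpha(H)$ over the nonempty subgraphs $H$ of $G$. For a weighting $w:V(G)\to\mathbb R_{\ge0}$, let $\alpha_w(G)$ be the largest weight of an independent set. By linear programming duality, $\chi_f(G)$ is the maximum of $w(V(G))/\alpha_w(G)$ over all nonzero weightings. Call a real matrix indexed by $V(G)$ \emph{admissible} for $G$ if it is positive semidefinite, has all diagonal entries equal to $1$, and vanishes on pairs of distinct nonadjacent vertices. Then $\vt(G)$ is the maximum of $\lambda_{\max}(M)$ over all admissible $M$. This is the Lov\'asz number of the complement of $G$, and $\max\{\rho,\vt\}\le\chi_f\le\chi$; see~\cite{Lovasz}.

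\section{Proof of Theorem~\ref{thm:hall}}\label{sec:hall}

As in the argument of Erd\H{o}s~\cite{Erdos59}, we sample edges at random and then delete a vertex from each short cycle. The difficulty is to choose the sampling probabilities, since the edges of $G$ may be distributed very unevenly. We obtain them from a convex minimization problem.

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Put $t=g-1$, $\delta=1/(2k)$ and $\ell=(10k)^{2t}$. Passing to a subgraph, we may assume that $G$ has $n$ vertices and independence number $\alpha\le n/\ell$. Call a set of vertices \emph{large} if it has size at least $\delta n$. Given a probability distribution on large sets, write $\mu_v$ and $\mu_e$ for the probability that the random set contains the vertex $v$, respectively both ends of the edge $e$. Fix a distribution that minimizes
\[
\Phi=\sum_{e\in E(G)}\mu_e^t,
\]
and put $D=\Phi/n$. Let $S$ be a large set. Shifting the distribution towards the point mass at $S$ changes $\Phi$ at the rate $t\sum_e\mu_e^{t-1}(\mathbf 1[e\subseteq S]-\mu_e)$. By minimality this rate is nonnegative, so
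\begin{equation}\label{eq:opt}
\sum_{e\subseteq S}\mu_e^{t-1}\ge Dn\qquad\text{for every large set }S.
\end{equation}

Next we bound $D$ from below. Let $X$ be the intersection of $t$ independent samples from the distribution. The expected number of edges in $X$ is $\Phi$, and by convexity $x:=\E|X|=\sum_v\mu_v^t\ge\delta^tn\ge2\alpha$. By Tur\'an's theorem, $X$ spans at least $|X|^2/(2\alpha)-|X|/2$ edges. Taking expectations gives $\Phi\ge x^2/(2\alpha)-x/2\ge x^2/(4\alpha)$, and hence
\begin{equation}\label{eq:D}
D\ge\delta^{2t}\ell/4=25^t/4 .
\end{equation}

Let $G'$ be obtained by keeping each edge $e$ independently with probability $\mu_e^{t-1}/D\le1$. By~\eqref{eq:opt}, a given large set is independent in $G'$ with probability at most $\exp(-n)$. As $2^n\exp(-n)<1/2$, we have $\alpha(G')<\delta n$ with probability greater than $1/2$.

It remains to count short cycles. Let $W$ be the set of vertices $v$ with $\sum_{e\ni v}\mu_e^t\le8D$. These sums add up to $2Dn$ over all vertices, so $|W|\ge3n/4$. Let $C$ be a cycle of length $j\le t$ in $G[W]$, and let $e_0$ be an edge of $C$ for which $\mu_{e_0}$ is smallest. Then $\mu_{e_0}^{t-1}\le\mu_{e_0}^{j-1}\le\prod_{e\in C-e_0}\mu_e$, and therefore
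\[
\PP(C\subseteq G')=D^{-j}\prod_{e\in C}\mu_e^{t-1}\le D^{-j}\prod_{e\in C-e_0}\mu_e^t .
\]
The path $C-e_0$ determines $C$. By the definition of $W$, the sum of $\prod_{e\in P}\mu_e^t$ over all paths $P$ with $j-1$ edges in $G[W]$ is at most $n(8D)^{j-1}$. By~\eqref{eq:D}, the expected number of cycles of length at most $t$ in $G'[W]$ is thus at most
\[
\sum_{j=3}^t\frac{8^{j-1}n}{D}\le\frac{8^tn}{7D}\le\frac n8 .
\]
With probability at least $1/2$ there are at most $n/4$ such cycles. Fix an outcome for which this holds and $\alpha(G')<\delta n$. Deleting one vertex of each such cycle from $G'[W]$ leaves a graph $H$ of girth at least $g$ with at least $n/2$ vertices and $\alpha(H)<n/(2k)$. Hence $\rho(H)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:construction}]
Let $G$ be a graph on $n\ge2$ vertices with no subgraph of girth at least $g$ and chromatic number at least $k$. By Theorem~\ref{thm:hall}, $\rho(G)<(10k)^{2g-2}$. If we repeatedly remove a largest independent set, then at most $n(1-1/\rho(G))^i$ vertices remain after $i$ steps. Thus $\chi(G)\le\lceil\rho(G)\log n\rceil<(10k)^{2g}\log n$. The lower bound is the case $s=2$ of Theorem~\ref{thm:construction}.
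\end{proof}

\section{Counterexamples of nearly logarithmic chromatic number}\label{sec:construction}

We now prove Theorem~\ref{thm:construction}. Our graph has $r$ layers of increasing size, and each vertex has exactly one neighbor in every smaller layer. Graphs of this general shape go back to Pyber, R\"odl and Szemer\'edi~\cite{PRS}, and versions with large fractional chromatic number appear in~\cite{DOW,JSS}. The constructions of~\cite{PRS,JSS} have room for only $O(\log\log n)$ layers. To fit in $(\log n)^{1-o(1)}$ layers, we let the layers be the levels of a tree and define the neighbors by means of random automorphisms of this tree.

Informally, the argument runs as follows. Vertices are words, and the neighbors of a word in the first few layers depend only on a short prefix of it. In a $K_{s,s}$-free subgraph, few words with a given prefix can keep $s$ of these neighbors. The words that do so form a thin set, and the automorphisms are chosen so that thin sets are $3$-colorable. This gives one coloring for each prefix length, and a binary search merges these colorings using only three palettes.

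\subsection{Auxiliary results}

We start with the merging step.

\begin{lem}\label{lem:merge}
Let $m\ge1$ and $r=2^m$. Let $F$ be a graph and let $\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_r=V(F)$. Suppose that for every $a\in[r]$ the set
\[
Y_a=\{v\in V(F)\setminus U_{a-1}:\dist_F(v,U_a)\le2m\}
\]
induces a $q$-colorable graph. Then $\chi(F)\le3q$.
\end{lem}

\begin{proof}
Write $\delta_a(v)=\dist_F(v,U_a)$, which may be infinite. This is nonincreasing in $a$, and it changes by at most $1$ along an edge. For each vertex $v$ we run the following search, starting from the interval $[0,r]$. At step $i\in[m]$, let $[a,b]$ be the current interval and $z$ its midpoint.
\begin{itemize}
\item If $\delta_z(v)>m+i$, \emph{move right} to $[z,b]$.
\item If $\delta_z(v)\le m-i$, \emph{move left} to $[a,z]$.
\item Otherwise, stop.
\end{itemize}
A vertex that moves $m$ times is said to stop at step $m+1$. Partition the vertices into classes according to their final interval.

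If $v$ stops at a step $i\le m$, then $0<\delta_z(v)\le2m$, so $v\in Y_z$. Throughout the search we have $\delta_a(v)>0$ and $\delta_b(v)\le m$. So if $v$ stops at step $m+1$, with final interval $[b-1,b]$, then $v\in Y_b$. Hence every class is $q$-colorable.

Let $u,v$ be adjacent vertices in different classes, where $u$ stops at step $i$ and $v$ stops no earlier. Adjacent vertices cannot move in opposite directions from a common interval, so $u$ and $v$ have the same interval at step $i$. Since their classes differ, $i\le m$ and $v$ moves at step $i$. Let $z$ be the midpoint at that step. We claim that $z$ is an endpoint of the final interval of $v$.

If $v$ moves right, then at every later step $i'\le m$ the midpoint $z'$ exceeds $z$, and
\[
\delta_{z'}(v)\le\delta_z(u)+1\le m+i+1\le m+i'.
\]
So $v$ never moves right again. If $v$ moves left, then $z'<z$ and
\[
\delta_{z'}(v)\ge\delta_z(u)-1>m-i-1\ge m-i',
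\]
so $v$ never moves left again. This proves the claim.

Distinct intervals of the search have distinct midpoints. Thus, if we order the classes by their stopping step, each class has neighbors in at most two earlier classes. We can therefore greedily give each class one of three disjoint palettes of $q$ colors so that adjacent classes receive different palettes.
\end{proof}

For the rest of this section, $m$ is a sufficiently large integer and
\[
r=2^m,\qquad d=r^6,\qquad D=rd,\qquad L=r^{20m},\qquad R=L^{10}.
\]
For $0\le a\le r$ let $W_a=[R]^a$ be the set of words of length $a$. We write $|x|$ for the length of a word $x$ and $x|_a$ for its prefix of length $a$. A \emph{fiber} of $W_a$ consists of the $R$ words with a given prefix of length $a-1$. A subset of $W_a$ is \emph{thin} if it has at most $L$ words in each fiber. Means and norms of functions on $W_a$ refer to the uniform probability measure.

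An \emph{automorphism} is a map $\sigma$ that permutes each $W_a$ and satisfies $\sigma(x|_a)=\sigma(x)|_a$. In particular, it permutes the fibers. Suppose that $\Sigma$ is an indexed family of automorphisms. We call a nonempty set $S\subseteq W_a$ a \emph{core} if for every $x\in S$ there are at least three pairs $(\sigma,\varepsilon)\in\Sigma\times\{-1,1\}$ with $\sigma^\varepsilon(x)\in S$.

\begin{lem}\label{lem:auto}
There is a family $\Sigma=(\sigma_{i,b})_{i\in[r],\,b\in\mathbb Z/d\mathbb Z}$ of $D$ automorphisms with the following properties.
\begin{enumerate}
\item[(i)] For every $i\in[r]$ and $f:W_i\to\mathbb R$, the function $T_if=\frac1d\sum_bf\circ\sigma_{i,b}$ satisfies $\|T_if-\E f\|\le r^{-2}\|f\|$.
\item[(ii)] For every $a\in[r]$, no core in $W_a$ is thin.
\end{enumerate}
\end{lem}

\begin{proof}
For each member $\sigma$ of the family and each word $x$ with $|x|<r$, choose an independent uniformly random permutation $\tau_{\sigma,x}$ of $[R]$. Define $\sigma$ recursively by $\sigma(xy)=\sigma(x)\tau_{\sigma,x}(y)$ for letters $y\in[R]$. This amounts to a tower of random lifts in the sense of Amit and Linial~\cite{AL}. We show that both properties hold with probability $1-o(1)$ as $m\to\infty$.

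For (i) we use the following case of the matrix Bernstein inequality~\cite[Theorem~1.6]{Tropp}. If $Z_1,\dots,Z_d$ are independent random $N\times N$ matrices of mean zero and spectral norm at most $1$, and $0<\lambda\le1$, then
\[
\PP\Bigl(\Bigl\|\sum_bZ_b\Bigr\|\ge\lambda d\Bigr)\le2N\exp(-\lambda^2d/3).
\]
Let $Z_b$ be the operator $f\mapsto f\circ\sigma_{i,b}-\E f$ on functions on $W_i$. It has norm at most $1$, and it has mean zero because $\sigma_{i,b}(x)$ is uniform in $W_i$ for every $x\in W_i$. Taking $\lambda=r^{-2}$, we see that (i) fails with probability at most $2rR^r\exp(-r^2/3)$. This is $o(1)$, as $\log R=O(m^2)$.

For (ii), an \emph{arc} of a set $S\subseteq W_a$ is a pair $(x,\sigma)$ with $x,\sigma(x)\in S$. We regard the arcs as the edges of a multigraph on $S$, with loops allowed. A core is then a set whose multigraph has minimum degree at least $3$. Its components are cores as well, so it suffices to exclude connected thin cores. Such a core with $v$ words has at least $3v/2$ arcs. It therefore contains a spanning tree and $z=\lceil v/2\rceil+1$ further arcs.

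Fix $a$ and $v$, and condition on the action of $\Sigma$ on $W_{a-1}$. We count the possible configurations. There are $R^a$ choices for a root, at most $4^{v-1}$ for the shape of the rooted tree, and at most $(2D)^{v-1}$ for the automorphisms and directions on its arcs. These choices determine the fibers of all $v$ words, and there are at most $R^{v-1}$ choices for the remaining last letters. There are at most $\binom{vD}z\le(6D)^z$ choices for the further arcs $(x,\sigma)$. For each of them the fiber of $\sigma(x)$ is known, so by thinness there are at most $L$ choices for $\sigma(x)$ among the $v$ words.

A configuration prescribes $v-1+z$ values of the permutations $\tau_{\sigma,x}$ with $|x|=a-1$, and at most $L$ values of any one of them. It thus occurs with probability at most $(R-L)^{-(v-1+z)}\le(2/R)^{v-1+z}$. Since $16D\le L$, the probability that $W_a$ has a connected thin core with $v$ words is at most
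\begin{equation}\label{eq:core}
R^a(16D)^{v-1}(12DL/R)^z\le L^{10a+v-1-8z}\le L^{10a-3v-9}.
\end{equation}
For $a=1$, the sum of~\eqref{eq:core} over all $v\ge1$ is $o(1)$. As $L\ge10r$, so is the sum over all $a\in[r]$ and $v>L$. Suppose that none of these events occurs. Then every core in $W_1$ has more than $L$ words. The first letters of the words of any core form a core in $W_1$, so every core in every $W_a$ has more than $L$ words. Hence there is no connected thin core.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}

Fix $s\ge2$, assume $m\ge s$, and take a family $\Sigma$ as in Lemma~\ref{lem:auto}.

\paragraph*{Construction.} The graph $G$ has vertex-set $W_1\cup\dots\cup W_r$. For $1\le i<j\le r$, each word $x=x_1\cdots x_j$ is joined to the word
\[
p_i(x)=\sigma_{i,\,x_{i+1}\bmod d}\,(x|_i)\in W_i .
\]
We call this the \emph{down-edge} of $x$ with index $i$. There are no other edges. Note that $p_i(x)$ depends only on $x|_{i+1}$. We will show that
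\begin{equation}\label{eq:goal}
\chi_f(G)\ge\frac r{\log r+3},\qquad\vt(G)\ge\frac{\sqrt r}4,
\end{equation}
and that every $K_{s,s}$-free subgraph of $G$ is $10(s+2)$-colorable. This implies the theorem. Indeed, $G$ has at most $2R^r$ vertices and $\log(2R^r)=\Theta(r\log^2r)$. Given $n$, we take the largest $m$ with $2R^r\le n$ and add isolated vertices. Then $r=\Theta(\log n/(\log\log n)^2)$.

In the proof of~\eqref{eq:goal}, $x$ denotes a uniformly random word of $W_r$. Since $d$ divides $R$, the residue of $x_{i+1}$ is uniform and independent of $x|_i$. Therefore, for $i<r$, the word $p_i(x)$ is uniform in $W_i$, and
\begin{equation}\label{eq:cond}
\E\bigl[f(p_i(x))\bigm|x|_i\bigr]=(T_if)(x|_i)\qquad\text{for all }f:W_i\to\mathbb R.
\end{equation}

\paragraph*{The fractional chromatic number.} Give each word of length $j$ the weight $R^{-j}$, so that the total weight is $r$. Let $I$ be an independent set and let $c_j$ be its density in $W_j$. Let $A_j$ be the event that none of $p_1(x),\dots,p_{j-1}(x)$ lies in $I$. This event depends only on $x|_j$, and it holds whenever $x|_j\in I$. Applying~\eqref{eq:cond} and Lemma~\ref{lem:auto}(i) to the indicator function of $I\cap W_j$ gives $\PP(A_{j+1})\le(1-c_j)\PP(A_j)+r^{-2}$ for $j<r$. Consequently,
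\[
c_j\le\PP(A_j)\le\exp(-c_1-\dots-c_{j-1})+1/r\qquad(j\in[r]).
\]
Once the partial sums of the $c_j$ reach $\log r$, every later term is thus at most $2/r$. So $I$ has weight at most $\log r+3$, which proves the first inequality in~\eqref{eq:goal}.

\paragraph*{The strict vector chromatic number.} Let $B$ be the symmetric matrix with entry $R^{(i-j)/2}$ on every edge between $W_i$ and $W_j$, where $i<j$, and with zeros elsewhere. Given a unit vector $\mathbf y\in\mathbb R^{V(G)}$, define $f_j:W_j\to\mathbb R$ by $f_j(v)=R^{j/2}y_v$, and put $c_j=\E f_j$. Then $\sum_jc_j^2\le\sum_j\|f_j\|^2=1$ and
\[
\mathbf y^\top B\mathbf y=2\sum_{i<j}\E\bigl[f_j(x|_j)f_i(p_i(x))\bigr].
\]
Write $f_i(p_i(x))=c_i+\xi_i+\eta_i$, where $\eta_i=(T_if_i)(x|_i)-c_i$. The variable $\xi_i$ depends only on $x|_{i+1}$, and by~\eqref{eq:cond} it has conditional mean zero given $x|_i$. Hence the $\xi_i$ are pairwise orthogonal in $L^2$, and $\|\xi_i\|\le\|f_i\|$. Also $\|\eta_i\|\le r^{-2}$ by Lemma~\ref{lem:auto}(i). So $\|\sum_{i<j}(\xi_i+\eta_i)\|\le1+1/r\le3/2$ for every $j$, and the Cauchy--Schwarz inequality gives
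\[
\mathbf y^\top B\mathbf y\ge2\sum_{i<j}c_ic_j-3\sum_j\|f_j\|\ge-1-3\sqrt r\ge-4\sqrt r .
\]
Thus adding $B/(4\sqrt r)$ to the identity matrix gives an admissible matrix. If every $f_j$ is the constant $r^{-1/2}$, then $\mathbf y^\top B\mathbf y=r-1$. Hence $\vt(G)\ge1+(r-1)/(4\sqrt r)\ge\sqrt r/4$.

\paragraph*{Coloring the subgraphs.} Let $H$ be a $K_{s,s}$-free subgraph of $G$. We split it into two spanning subgraphs $H_1$ and $H_2$. For each vertex $v$, we put into $H_1$ the $s$ down-edges of $v$ in $H$ with the smallest indices, or all of them if there are fewer. We also put into $H_1$ every edge of $H$ whose ends have the same first letter. The remaining edges form $H_2$.

No letter is fixed by two members of $\Sigma$, since it would form a thin core on its own. The down-edges of a vertex use distinct members of $\Sigma$, so at most one of them preserves the first letter. Thus each vertex has at most $s+1$ down-edges in $H_1$, and coloring greedily by increasing length gives $\chi(H_1)\le s+2$. As $\chi(H)\le\chi(H_1)\chi(H_2)$, it remains to prove that $\chi(H_2)\le10$.

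Call a vertex \emph{heavy} if it has more than $s$ down-edges in $H$. The other vertices have no down-edges in $H_2$, so they are independent in $H_2$. Let $F$ be the subgraph of $H_2$ induced by the heavy vertices. We show that $\chi(F)\le9$.

For a heavy vertex $v$, let $i_1<i_2<\cdots$ be the indices of its down-edges in $H$, and put $h(v)=i_s+1$. Since $h(v)\le i_{s+1}<|v|$, we have
\begin{equation}\label{eq:length}
|v|>h(v),\qquad\text{and}\qquad|u|\ge h(v)\text{ for every neighbor $u$ of $v$ in }F.
\end{equation}
Let $U_a=\{v\in V(F):h(v)\le a\}$, and define $Y_a$ as in Lemma~\ref{lem:merge}. By that lemma, it suffices to show that each $F[Y_a]$ is $3$-colorable. We have $U_{r-1}=V(F)$, so $Y_r=\emptyset$. Fix $a\in[r-1]$, and let
\[
S_0=\{v|_{a+1}:v\in U_a,\ |v|\ge a+1\}\subseteq W_{a+1}.
\]
For a vertex $v$ as in this definition, we have $i_s+1\le a$. So the $s$ neighbors $p_{i_1}(v),\dots,p_{i_s}(v)$ of $v$ in $H$ are determined by $v|_a$ and the tuple $(i_1,\dots,i_s)$. Since $H$ is $K_{s,s}$-free, fewer than $s$ such vertices share both this prefix and this tuple. Hence $S_0$ has at most $sr^s$ words in each fiber, and the same is true of its image under any automorphism.

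Let $S$ be the union of the images of $S_0$ under all compositions of at most $2m$ maps $\sigma^{\pm1}$ with $\sigma\in\Sigma$. Then $S$ has at most $sr^s(2D+1)^{2m}\le L$ words in each fiber, so it is thin. By Lemma~\ref{lem:auto}(ii), no subset of $S$ is a core. Therefore the graph on $S$ that joins two distinct words whenever a member of $\Sigma$ maps one to the other is $2$-degenerate, and so $3$-colorable. We finish by checking that $v\mapsto v|_{a+1}$ is a homomorphism from $F[Y_a]$ to this graph.

Suppose first that $u=p_i(v)$ is adjacent to $v$ in $F$ and that $i\ge a+1$. Then $u|_{a+1}=\sigma(v|_{a+1})$ for some $\sigma\in\Sigma$. These two prefixes are distinct, because $u$ and $v$ have different first letters. By~\eqref{eq:length}, all vertices of $Y_a$ have length at least $a+1$, so this observation applies to every edge of $F[Y_a]$.

Now let $v\in Y_a$, and let $v=v_0,\dots,v_j$ be a shortest path in $F$ from $v$ to $U_a$, so that $j\le2m$. The vertices $v_0,\dots,v_{j-1}$ lie outside $U_a$. By~\eqref{eq:length}, they and their neighbors have length at least $a+1$. Thus $v_j|_{a+1}\in S_0$, and applying the observation along the path gives $v|_{a+1}\in S$. This completes the proof of Theorem~\ref{thm:construction}.\qed

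\section{Polynomial bounds for locally bipartite subgraphs}\label{sec:odd}

Given graphs $G$ and $\Gamma$ and a map $\pi:V(G)\to V(\Gamma)$, let $G_\pi$ be the spanning subgraph of $G$ formed by the edges $uv$ with $\pi(u)\pi(v)\in E(\Gamma)$. As $\pi$ is a homomorphism from $G_\pi$ to $\Gamma$, the odd-girth of $G_\pi$ is at least that of $\Gamma$. Steiner~\cite{Steiner} covers $G$ by many subgraphs of this form. We prove Theorem~\ref{thm:odd} by choosing a single map $\pi$ adapted to $G$.

\subsection{Fractional chromatic number and Hall ratio}

Call $\Gamma$ \emph{$b$-joined} if there is an edge between any two sets of at least $b$ vertices, disjoint or not. The next proof controls all initial segments of an ordering by weight, an idea of Mohar and Wu~\cite{MW16}.

\begin{lem}\label{lem:label}
Let $\Gamma$ be a $b$-joined graph on $N$ vertices, where $2\le b\le N$ is an integer, and put $\varepsilon=b/N$. For every graph $G$ and every weighting $w$ of total weight $1$, there is a map $\pi:V(G)\to V(\Gamma)$ with
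\[
\alpha_w(G_\pi)\le5\varepsilon+eb\log_2(2/\varepsilon)\,\alpha_w(G).
\]
\end{lem}

\begin{proof}
Let $V(G)=[n]$ with $w(1)\ge\dots\ge w(n)$, and put $w(n+1)=0$. Given $\pi$, a set $I\subseteq[n]$ and a vertex $v$, let
\[
Z(I,v)=\{\pi(u):u\in I,\ u<v,\ uv\in E(G)\}.
\]
If $|Z(I,v)|<b$, put $B(I,v)=Z(I,v)$. Otherwise, let $B(I,v)$ be the set of vertices of $\Gamma$ with no neighbor in $Z(I,v)$. In both cases $|B(I,v)|<b$, and $B(I,v)$ depends only on $I\cap[v-1]$ and $\pi(1),\dots,\pi(v-1)$. Let $P(I)=\{v\in I:\pi(v)\in B(I,v)\}$ and $Q(I)=I\setminus P(I)$, and consider
\[
\Psi_i=\sum_{I\subseteq[i]}2^{|P(I)|}\varepsilon^{|Q(I)|}.
\]
If $\pi(1),\dots,\pi(i-1)$ are given and $\pi(i)$ is uniformly random, then $\E\Psi_i\le(1+3\varepsilon)\Psi_{i-1}$. Since $\Psi_0=1$, we can choose the values of $\pi$ one by one so that $\Psi_i\le(1+3\varepsilon)^i\le2^{5\varepsilon i}$ for all $i$. For every $I\subseteq[n]$, the term of $\Psi_i$ indexed by $I\cap[i]$ then shows that
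\[
|P(I)\cap[i]|\le5\varepsilon i+\log_2(1/\varepsilon)\,|Q(I)\cap[i]| .
\]
Multiply by $w(i)-w(i+1)$ and sum over $i$. This gives $w(P(I))\le5\varepsilon+\log_2(1/\varepsilon)w(Q(I))$, and so $w(I)\le5\varepsilon+\log_2(2/\varepsilon)w(Q(I))$.

It remains to show that $w(Q(I))\le eb\,\alpha_w(G)$ if $I$ is independent in $G_\pi$. For $v\in I$, the vertex $\pi(v)$ then has no neighbor in $Z(I,v)$. So every $v\in Q(I)$ satisfies $|Z(I,v)|<b$ and $\pi(v)\notin Z(I,v)$. Let $X\subseteq V(\Gamma)$ contain each vertex independently with probability $1/b$. The set
\[
\{v\in Q(I):\pi(v)\in X,\ Z(I,v)\cap X=\emptyset\}
\]
is independent in $G$. It contains each $v\in Q(I)$ with probability at least $\frac1b(1-\frac1b)^{b-1}\ge\frac1{eb}$. Taking its expected weight finishes the proof.
\end{proof}

The graphs $\Gamma$ that we need are standard. We include a proof by Krivelevich's method~\cite{Kriv}.

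\begin{lem}\label{lem:joined}
Fix $q\ge3$. For every integer $k\ge2$ there is an $N/(10k)$-joined graph of girth greater than $q$ on $N$ vertices, where $N=O((k\log k)^{q-1})$ is a multiple of $20k$. For $q=3$ one can take $N=O(k^2\log k)$.
\end{lem}

\begin{proof}
It suffices to have an edge between any two disjoint sets of size $a=N/(20k)$. Guo and Warnke~\cite{GW} proved that, for an absolute constant $C_0$ and all large $N$, some triangle-free $N$-vertex graph has an edge between any two disjoint sets of size $\lceil C_0\sqrt{N\log N}\rceil$. This gives the last assertion.

In general, let $C$ be large in terms of $q$, and put $d=k\lceil C\log k\rceil$ and $N=40qd^{q-1}$. In the random graph $G(N,d/N)$, delete the edges of a maximal family of edge-disjoint cycles of length at most $q$. The resulting graph has girth greater than $q$.

Fix disjoint sets $A,B$ of size $a$, and put $\mu=a^2d/N\ge Ca(\log k)/20$. By Chernoff's bound, there are more than $\mu/2$ edges between $A$ and $B$ before the deletion, except with probability at most $e^{-\mu/8}$. The expected number of cycles of length at most $q$ that use such an edge is at most $\mu\sum_{j=3}^qd^{j-1}/N\le\mu/(20q)$. So the probability that $y=\lceil\mu/(2q)\rceil$ edge-disjoint cycles of this kind exist is at most $(\mu/(20q))^y/y!\le e^{-\mu/(2q)}$. Outside these two events, some edge between $A$ and $B$ survives. There are at most $(20ek)^{2a}$ pairs $(A,B)$, so a union bound applies when $C$ is large.
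\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}(i)]
Take $\Gamma$ and $N$ from Lemma~\ref{lem:joined} with $q=g-2$, and put $\ell=N\log_2(20k)$. If $\chi_f(G)\ge\ell$, choose $w$ of total weight $1$ with $\alpha_w(G)\le1/\ell$. Lemma~\ref{lem:label} with $\varepsilon=1/(10k)$ gives a map $\pi$ with
\[
\alpha_w(G_\pi)\le\frac1{2k}+\frac e{10k}<\frac1k .
\]
So $\chi_f(G_\pi)\ge k$, and $G_\pi$ has odd-girth at least $g$. If $\rho(G)\ge\ell$, apply the same argument to the uniform weighting of a subgraph attaining the Hall ratio.
\end{proof}

\subsection{Strict vector chromatic number}

Here we use two known results. First, every graph $G$ has a subgraph $G'$ with $\vt(G')\ge\vt(G)/8$ and $\chi(G')\le8\vt(G')$~\cite[Section~4.2]{Steiner}. Second, for fixed odd $g\ge5$, the maximum of $\vt$ over $N$-vertex graphs of odd-girth at least $g$ is $\Theta(N^{1/(g-2)})$, by Alon and Kahale~\cite{AK}.

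\begin{proof}[Proof of Theorem~\ref{thm:odd}(ii)]
The lower bound follows from the second result and $\vt(K_N)=N$. For the upper bound, suppose that $\vt(G)\ge16$ and take $G'$ as above. Put $z=\vt(G')\ge2$ and $N=\chi(G')$, so that $z\le N\le8z$. Let $\Gamma$ be an $N$-vertex graph of odd-girth at least $g$ with $\vt(\Gamma)=\Omega(N^{1/(g-2)})$. Let $M$ and $M'$ be optimal admissible matrices for $G'$ and $\Gamma$, and let $\mathbf x$ and $\mathbf y$ be unit eigenvectors for their largest eigenvalues.

Let $\pi$ be a proper $N$-coloring of $G'$ composed with a uniformly random bijection to $V(\Gamma)$. By the Schur product theorem, the matrix $A$ with entries $A_{u,v}=M_{u,v}M'_{\pi(u),\pi(v)}$ is admissible for $G'_\pi$. Define $\mathbf a$ by $a_v=\sqrt N\,x_vy_{\pi(v)}$, so that $\E[\mathbf a^\top\mathbf a]=1$. For every edge $uv$ of $G'$, the pair $(\pi(u),\pi(v))$ is a uniformly random ordered pair of distinct vertices of $\Gamma$. Therefore
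\[
\E[\mathbf a^\top A\mathbf a]=1+\frac{(z-1)(\vt(\Gamma)-1)}{N-1}\ge\frac{\vt(\Gamma)}{16}.
\]
So some $\pi$ satisfies $\vt(G'_\pi)\ge\lambda_{\max}(A)\ge\vt(\Gamma)/16=\Omega(\vt(G)^{1/(g-2)})$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

By Theorem~\ref{thm:hall}, the graphs of Theorem~\ref{thm:construction} have bounded Hall ratio. They thus give another proof of Steiner's result~\cite{SteinerHall} that $\chi_f/\rho$ can be as large as $(\log n)^{1-o(1)}$. We have not tried to optimize the constant $40$ in our construction. The bounds in Theorem~\ref{thm:main} differ by a factor of order $(\log\log n)^3$.

\begin{que}
Is $\chi_{g,k}(n)=\Theta(\log n)$ for every fixed $g\ge5$ and every sufficiently large fixed~$k$?
\end{que}

Theorems~\ref{thm:construction} and~\ref{thm:odd} give a dichotomy for $f\in\{\chi_f,\vt\}$ and any finite family $\mathcal F$ of graphs. If no member of $\mathcal F$ is bipartite, then a value of $f$ that is polynomial in $k$ forces an $\mathcal F$-free subgraph $H$ with $f(H)\ge k$. If some member is bipartite, then for large $k$ no value of $f$ does.

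Whether the same dichotomy holds for the chromatic number is Steiner's question, which remains open. By Theorem~\ref{thm:main}, graphs $G$ witnessing a negative answer would need at least $\exp(\chi(G)^{1-o(1)})$ vertices. Theorem~\ref{thm:odd} suggests that for triangles complete graphs may be close to the worst case.

\begin{que}
Does every graph of chromatic number $\ell$ have a triangle-free subgraph of chromatic number at least $\ell^{1/2-o(1)}$?
\end{que}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{AK} N.~Alon and N.~Kahale, Approximating the independence number via the $\vartheta$-function, \emph{Math. Programming} 80 (1998), 253--264.

\bibitem{AL} A.~Amit and N.~Linial, Random graph coverings I: General theory and graph connectivity, \emph{Combinatorica} 22 (2002), 1--18.

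\bibitem{Denley} T.~Denley, The independence number of graphs with large odd girth, \emph{Electron. J. Combin.} 1 (1994), R9.

\bibitem{DOW} Z.~Dvo\v{r}\'ak, P.~Ossona de Mendez and H.~Wu, $1$-subdivisions, the fractional chromatic number and the Hall ratio, \emph{Combinatorica} 40 (2020), 759--774.

\bibitem{Erdos59} P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{Erdos69} P.~Erd\H{o}s, Problems and results in chromatic graph theory, in \emph{Proof Techniques in Graph Theory}, Academic Press, 1969, 27--35.

\bibitem{GW} H.~Guo and L.~Warnke, Packing nearly optimal Ramsey $R(3,t)$ graphs, \emph{Combinatorica} 40 (2020), 63--103.

\bibitem{JSS} B.~Janzer, R.~Steiner and B.~Sudakov, Chromatic number and regular subgraphs, arXiv:2410.02437.

\bibitem{Kriv} M.~Krivelevich, Bounding Ramsey numbers through large deviation inequalities, \emph{Random Structures Algorithms} 7 (1995), 145--155.

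\bibitem{Li} E.~Li, The Erd\H{o}s--Hajnal high-girth subgraph conjecture holds in the polynomial chromatic-sparsity regime, arXiv:2606.17901.

\bibitem{Lovasz} L.~Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{MW16} B.~Mohar and H.~Wu, Dichromatic number and fractional chromatic number, \emph{Forum Math. Sigma} 4 (2016), e32.

\bibitem{MW22} B.~Mohar and H.~Wu, Triangle-free subgraphs with large fractional chromatic number, \emph{Combin. Probab. Comput.} 31 (2022), 136--143.

\bibitem{NW} T.~Nguyen and B.~Walczak, On the solution to the Erd\H{o}s--Hajnal problem on high-girth high-chromatic subgraphs, arXiv:2609.40192.

\bibitem{PRS} L.~Pyber, V.~R\"odl and E.~Szemer\'edi, Dense graphs without $3$-regular subgraphs, \emph{J. Combin. Theory Ser. B} 63 (1995), 41--54.

\bibitem{Rodl} V.~R\"odl, On the chromatic number of subgraphs of a given graph, \emph{Proc. Amer. Math. Soc.} 64 (1977), 370--371.

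\bibitem{SteinerHall} R.~Steiner, Fractional chromatic number vs.\ Hall ratio, arXiv:2411.16465.

\bibitem{Steiner} R.~Steiner, Locally bipartite subgraphs via multicolor Ramsey numbers, arXiv:2608.02522.

\bibitem{Tropp} J.~A.~Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.

\end{thebibliography}
\end{document}
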